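\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{esint}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\osc}{\operatorname*{osc}}
\title[Short proofs for quasiregular Bergman spaces]{Short proofs of the derivative and domination theorems for quasiregular Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Das recently showed that the weighted Bergman norm of a quasiregular mapping of the unit ball is equivalent, for every $p>0$, to a norm of its averaged derivative. We give a short proof that uses no regularity theory. The distortion inequality is combined with the inequalities of H\"older, Sobolev and Poincar\'e, and a geometric series is summed along each radius. We also simplify the proofs of the other two main theorems of Das's paper, which describe dominating sets for a fixed distortion bound and for the M\"obius class. All three theorems are proved in their full range.
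\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We work in the unit ball $B$ of $\R^n$, $n\ge2$, and write $\delta(x)=1-|x|$. Given $K\ge1$, a \emph{$K$-quasiregular mapping} on a domain $\Omega\subset\R^n$ is a continuous, possibly constant, $f\in W^{1,n}_{\mathrm{loc}}(\Omega,\R^n)$ with
\begin{equation}\label{eq:distortion}
 |Df|^n\le KJ_f\quad\text{almost everywhere},
\end{equation}
where $J_f$ is the Jacobian and matrices carry the operator norm. For $\alpha>-1$ and $0<p<\infty$, put
\[
 dV_\alpha=\delta^\alpha\,dx,\qquad Q=n+\alpha,\qquad
 \|f\|_{p,\alpha}^p=\int_B|f|^p\,dV_\alpha .
\]
The $K$-quasiregular mappings of $B$ with $\|f\|_{p,\alpha}<\infty$ form the Bergman class $\A^p_{K,\alpha}$. The notation $X\asymp Y$ means that $C^{-1}Y\le X\le CY$ for a constant $C$.

Averaged derivatives are a basic tool in the quasiconformal Hardy theory of Astala and Koskela~\cite{AK}. Adamowicz and Caama\~no~\cite{AC} brought them into the quasiregular Hardy theory of Adamowicz and Gonz\'alez~\cite{AG}. For Bergman spaces, Koskela, Li and Pandey~\cite{KLP} give an averaged-derivative criterion for planar quasiconformal mappings. They also announce an unaveraged criterion for planar quasiregular mappings with $p<2K/(K-1)$. The whole class $\A^p_{K,\alpha}$ is treated by Das~\cite{Das}. The three theorems below are Theorems~1.1--1.3 of that paper, and our contribution lies in their proofs.

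The principal result concerns the averaged derivative
\[
 D_{\mathrm{av},c}f(x)=\left(\fint_{B(x,c\delta(x))}|Df|^n\,dy\right)^{1/n},
 \qquad 0<c<1,
\]
in which the mean is taken with respect to Lebesgue measure.

\begin{theorem}[Das]\label{thm:norm}
Fix $K\ge1$, $0<p<\infty$, $\alpha>-1$ and $0<c<1$. If $f:B\to\R^n$ is $K$-quasiregular, then
\begin{align*}
 \|f\|_{p,\alpha}^p
 &\asymp|f(0)|^p+\int_B\bigl(\delta D_{\mathrm{av},c}f\bigr)^p\,dV_\alpha\\
 &\asymp|f(0)|^p+\int_B\left(\int_{B(x,c\delta(x))}J_f\,dy\right)^{p/n}dV_\alpha(x),
\end{align*}
with constants determined by $n,K,p,\alpha,c$. If one of the three quantities is finite, so are the others.
\end{theorem}

The proof in~\cite{Das} imports the local supremum estimate for $\mathcal A$-harmonic functions and passes through a maximal function. It then uses two chains: one inside $B(0,1/2)$, and a stopped radial chain that moves with its starting point and needs a change of variables at each step. The cases $p\le1$ and $p>1$ are summed separately.

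We use instead one fixed partition of $[0,1)$. The oscillation of $f$ on a piece of a radius is controlled by the averaged derivative at \emph{every} point of that piece. This reduces the global estimate to a geometric series, for all $p$ at once and with no separate argument near the origin. The two local estimates that we need each follow from Caccioppoli's inequality in a paragraph. No theorem about quasiregular mappings or elliptic equations is quoted in this proof.

For the second theorem, call a measurable set $E\subset B$ \emph{dominating} for $\A^p_{K,\alpha}$ when $\|f\|_{p,\alpha}^p\le C\int_E|f|^p\,dV_\alpha$ holds throughout that class. Put
\[
 [a,x]^2=|x-a|^2+(1-|a|^2)(1-|x|^2)=1-2\langle a,x\rangle+|a|^2|x|^2,
\]
and let $\Delta_r(a)=\{x\in B:|x-a|<r[a,x]\}$, $0<r<1$, denote the hyperbolic balls about $a\in B$. The set $E$ is \emph{relatively dense} when, for some $r\in(0,1)$,
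\begin{equation}\label{eq:density}
 \inf_{a\in B}\frac{V_\alpha(E\cap\Delta_r(a))}{V_\alpha(\Delta_r(a))}>0 .
\end{equation}
For analytic functions the two properties are equivalent, by a theorem of Luecking~\cite{Lue}.

\begin{theorem}[Das]\label{thm:domination}
Fix $K\ge1$, $0<p<\infty$ and $\alpha>-1$. Relative density is sufficient for a measurable set to be dominating for $\A^p_{K,\alpha}$. It is necessary if
\begin{equation}\label{eq:range}
 K\ge K_*(n)\qquad\text{or}\qquad pK^{1/(n-1)}>Q,
\end{equation}
where $K_*(n)$ depends only on $n$ and $K_*(2)=1$.
\end{theorem}

We obtain sufficiency by integrating one pointwise inequality, which removes the covering and the good and bad balls used in~\cite{Das}. For necessity we rescale a single mapping of a half-space. Its construction needs no inverse branch of the Zorich map.

The last theorem deals with $K=1$ and $n\ge3$. For $\omega\in\partial B$ and $0<r<1$, let
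\[
 \Theta_E(\omega,r)=V_\alpha(E\cap B(\omega,r))\big/V_\alpha(B\cap B(\omega,r)).
\]

\begin{theorem}[Das]\label{thm:conformal}
Fix $n\ge3$, $0<p<\infty$ and $\alpha>-1$. The dominating sets for $\A^p_{1,\alpha}$ are the measurable sets $E\subset B$ such that
\begin{enumerate}
\item $V_\alpha(E)>0$, in the case $p<Q$;
\item for some, equivalently every, $r_0\in(0,1)$,
\begin{equation}\label{eq:logdensity}
 \liminf_{t\downarrow0}\ \inf_{\omega\in\partial B}
 \frac1{\log(r_0/t)}\int_t^{r_0}\Theta_E(\omega,r)\,\frac{dr}r>0,
\end{equation}
in the case $p=Q$;
\item $E$ is relatively dense, in the case $p>Q$.
\end{enumerate}
Moreover, $\{f\in\A^p_{1,\alpha}:\|f\|_{p,\alpha}\le1\}$ is compact in $L^p(dV_\alpha)$ exactly when $p<Q$.
\end{theorem}

Here one two-sided formula for $\int_E|f|^p\,dV_\alpha$ replaces the analysis of the M\"obius parameters and the two compactness arguments by which (1) and (2) are proved in~\cite{Das}.

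Section~\ref{sec:local} contains the preliminary estimates. The complete proof of Theorem~\ref{thm:norm} consists of Subsection~\ref{sec:energy} and Section~\ref{sec:norm}. Theorem~\ref{thm:domination} is proved in Sections~\ref{sec:test} and~\ref{sec:reverse}, and Theorem~\ref{thm:conformal} in Section~\ref{sec:conformal}.

\section{Local and geometric estimates}\label{sec:local}

The letter $C$ stands for constants that depend only on the fixed parameters, never on the mapping or on the point under consideration. If $U$ is a ball, $\sigma U$ is the concentric ball with $\sigma$ times its radius, and $f_U$ is the mean of $f$ over $U$. We use $(u+v)^p\le2^p(u^p+v^p)$, for $u,v\ge0$, without comment.

\subsection{Energy estimates}\label{sec:energy}

In this subsection $f$ is $K$-quasiregular on $\Omega$, the norms $\|\cdot\|_s$ are unweighted, and
\[
 e(U)=\left(\int_U|Df|^n\,dx\right)^{1/n},\qquad
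 \osc_Uf=\sup_{x,y\in U}|f(x)-f(y)|.
\]
We first recall the classical Caccioppoli inequality and its proof; see~\cite{BI}.

\begin{lemma}\label{lem:caccioppoli}
For $0\le\eta\in C_c^\infty(\Omega)$ and $b\in\R^n$, we have
$\|\eta Df\|_n\le nK\bigl\||f-b|\,\nabla\eta\bigr\|_n$.
\end{lemma}

\begin{proof}
The function $u=\eta^n(f_1-b_1)\in W^{1,n}$ has compact support, so $\det(\nabla u,\nabla f_2,\dots,\nabla f_n)$ has integral zero, by Stokes' theorem and mollification. Expanding $\nabla u$, and using \eqref{eq:distortion} and Hadamard's inequality, we get
\[
 \int\eta^n|Df|^n\le K\int\eta^nJ_f
 \le nK\int(\eta|Df|)^{n-1}|f-b|\,|\nabla\eta| .
\]
H\"older's inequality finishes the proof.
\end{proof}

The next two estimates are also known; compare~\cite{BI,IN}. We prove the first by Widman's hole filling~\cite{Widman}. For the second we use the standard device of raising the cutoff to a high power, which avoids any iteration.

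\begin{lemma}\label{lem:local}
Let $p>0$, $\sigma>1$, and let $U$ be a ball with $\sigma U\Subset\Omega$. Then
\begin{align}
 \osc_{\frac12U}f&\le C(n,K)\,e(U),\label{eq:osc}\\
 e(U)^p&\le C(n,K,p,\sigma)\fint_{\sigma U}|f|^p\,dx.\label{eq:energy}
\end{align}
\end{lemma}

\begin{proof}
Let $W\subset U$ be a ball. Apply Lemma~\ref{lem:caccioppoli} with a standard cutoff between $\frac12W$ and $W$, taking for $b$ the mean of $f$ over the annulus $W\setminus\frac12W$. Poincar\'e's inequality on this annulus gives
\[
 e(\tfrac12W)^n\le C\bigl(e(W)^n-e(\tfrac12W)^n\bigr).
\]
Hence $e(\frac12W)\le\theta e(W)$ with $\theta=\theta(n,K)<1$. Now let $r$ be the radius of $U$ and let $x\in\frac12U$. The balls $U_0=U$ and $U_k=B(x,2^{-k}r)$, $k\ge1$, are nested, and $e(U_k)\le\theta^{k-1}e(U)$. By continuity at $x$ and Poincar\'e's inequality,
\[
 |f(x)-f_U|\le\sum_{k\ge0}|f_{U_{k+1}}-f_{U_k}|
 \le2^n\sum_{k\ge0}\fint_{U_k}|f-f_{U_k}|
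 \le C\sum_{k\ge0}e(U_k)\le Ce(U).
\]
This proves \eqref{eq:osc}.

Both sides of \eqref{eq:energy} are invariant under translating and dilating the variable, so we may assume that $\sigma U=B$ and take all norms over $B$. Fix $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ on $U$. Fix an integer $m\ge2$ with $s:=2n/(m+1)\le p$, and put $A=\|\eta^{m-1}f\|_n<\infty$. Lemma~\ref{lem:caccioppoli}, with cutoff $\eta^m$ and $b=0$, gives $\|\eta^mDf\|_n\le CA$. Thus $e(U)\le CA$ and, by Sobolev's inequality,
\[
 \|\eta^mf\|_{2n}\le C\|D(\eta^mf)\|_n\le CA.
\]
Since $\eta^{m-1}|f|=|\eta^mf|^{1-1/m}|f|^{1/m}$ and $\frac1n=\frac{1-1/m}{2n}+\frac{1/m}{s}$, H\"older's inequality yields
\[
 A\le\|\eta^mf\|_{2n}^{1-1/m}\|f\|_s^{1/m}\le CA^{1-1/m}\|f\|_p^{1/m}.
\]
Therefore $A\le C\|f\|_p$, and \eqref{eq:energy} follows.
\end{proof}

The rest of this section is used only for Theorems~\ref{thm:domination} and~\ref{thm:conformal}.

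\subsection{Boundary caps}

We always write a point $a\in\overline B$ as
\[
 a=(1-t)\omega,\qquad 0\le t\le1,\quad\omega\in\partial B .
\]
For $x\in B$, the number $[a,x]=|\omega-x+tx|$ is at least $1-|a||x|\ge t$, and it differs from $|x-\omega|$ by at most $t$. Hence
\begin{equation}\label{eq:bracket}
 [a,x]\asymp\max\{t,|x-\omega|\}.
\end{equation}

\begin{lemma}\label{lem:cap}
Let $\gamma>-1$ and $s>0$. Uniformly in $a\in\overline B$, $r>0$ and measurable $E\subset B$,
\begin{align}
 V_\gamma(B\cap B(\omega,r))&\asymp\min\{r,1\}^{n+\gamma},\label{eq:cap}\\
 \int_E[a,x]^{-s}\,dV_\gamma(x)&\asymp\int_t^\infty V_\gamma(E\cap B(\omega,r))\,\frac{dr}{r^{s+1}}.\label{eq:layer}
\end{align}
If $s>n+\gamma$ and $t>0$, these integrals are at most $Ct^{n+\gamma-s}$.
\end{lemma}

\begin{proof}
Let $r\le1$. In polar coordinates $x=(1-u)\zeta$, the cap contains $\{0<u<r/2,\ |\zeta-\omega|<r/2\}$ and lies in $\{0<u<r,\ |\zeta-\omega|<2r\}$. Both sets have $V_\gamma$-measure comparable to $r^{\gamma+1}r^{n-1}$. As $V_\gamma(B)<\infty$, this proves \eqref{eq:cap}. For \eqref{eq:layer}, use \eqref{eq:bracket}, write $M^{-s}=s\int_M^\infty r^{-s-1}\,dr$ with $M=\max\{t,|x-\omega|\}$, and apply Tonelli's theorem. The last assertion follows on inserting \eqref{eq:cap}.
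\end{proof}

\subsection{Averages over hyperbolic balls}

For $a\in B$, there is a sense-preserving M\"obius automorphism $\phi_a$ of $B$ with $\phi_a(0)=a$, $\phi_a(B(0,R))=\Delta_R(a)$ for all $R<1$, and
\[
 |D\phi_a(u)|=\frac{1-|\phi_a(u)|^2}{1-|u|^2}=\frac{1-|a|^2}{[-a,u]^2};
\]
see~\cite{Ahlfors}. Fix $R\in(0,1)$. For $|u|<R$ we have $1-R\le[-a,u]\le2$, and so $|D\phi_a(u)|\asymp\delta(\phi_a(u))\asymp\delta(a)$. For every Borel function $h\ge0$, a change of variables gives
\begin{equation}\label{eq:transport}
 \int_{\Delta_R(a)}h\,dV_\alpha\asymp\delta(a)^Q\int_{B(0,R)}h\circ\phi_a\,du .
\end{equation}
In particular, $V_\alpha(\Delta_R(a))\asymp\delta(a)^Q$. The relation $x\in\Delta_R(a)$ is symmetric and implies $\delta(x)\asymp\delta(a)$. Therefore, by Tonelli's theorem,
\begin{equation}\label{eq:average}
 \int_B\int_{B(0,R)}h\circ\phi_a\,du\,dV_\alpha(a)
 \le C\int_Bh(x)\frac{V_\alpha(\Delta_R(x))}{\delta(x)^Q}\,dV_\alpha(x)
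 \le C_0\int_Bh\,dV_\alpha,
\end{equation}
where $C_0=C_0(n,\alpha,R)$.

\section{Oscillation on radii and averaged derivatives}\label{sec:norm}

The passage from local to global estimates does not involve quasiregularity. It rests on the familiar discrete Hardy inequality with geometric weights, whose proof is included. For earlier Poincar\'e inequalities with $p<1$, see~\cite{BK}.

\begin{lemma}\label{lem:radii}
Let $0<\tau<1$. Suppose that $f:B\to\R^n$ and $G:B\to[0,\infty)$ are continuous, and that $\osc_{B(x,\tau\delta(x))}f\le G(x)$ for all $x\in B$. Then, for $p>0$ and $\alpha>-1$,
\[
 \|f-f(0)\|_{p,\alpha}\le C(n,p,\alpha,\tau)\,\|G\|_{p,\alpha}.
\]
\end{lemma}

\begin{proof}
Put $\lambda=(1+\tau/2)^{-1}$ and $q=\lambda^{\alpha+1}<1$. Divide $[0,1)$ into the intervals $I_k=[1-\lambda^k,1-\lambda^{k+1}]$, $k\ge0$. The measure $d\mu=(1-r)^\alpha r^{n-1}\,dr$ satisfies $\mu(I_k)\asymp q^k$ for all $k\ge0$, because $r\asymp1$ outside $I_0$ and $\mu(I_0)$ is a positive constant.

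Fix $\omega\in\partial B$, and let $o_k$ be the oscillation of $f$ on the segment $I_k\omega$. This segment has length $\tau\lambda^{k+1}/2$, so it lies in $B(x,\tau\delta(x))$ for each of its points $x$. Thus
\[
 o_k\le G(r\omega),\qquad |f(r\omega)-f(0)|\le o_0+\dots+o_k\qquad(r\in I_k).
\]
Let $S_k=\sum_{j\le k}q^{(j-k)/2}o_j^p$. Then $o_j\le q^{(k-j)/(2p)}S_k^{1/p}$ for $j\le k$, whence $(o_0+\dots+o_k)^p\le CS_k$. Consequently,
\begin{align*}
 \int_0^1|f(r\omega)-f(0)|^p\,d\mu
 &\le C\sum_kq^kS_k=C\sum_jo_j^p\sum_{k\ge j}q^{(j+k)/2}\\
 &\le C\sum_jq^jo_j^p\le C\int_0^1G(r\omega)^p\,d\mu .
\end{align*}
It remains to integrate over $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Let $G(x)=e(B(x,c\delta(x)))$. This is a constant multiple of $\delta(x)D_{\mathrm{av},c}f(x)$, and $J_f\le|Df|^n\le KJ_f$. So both integrals in the theorem are comparable to $\|G\|_{p,\alpha}^p$. By \eqref{eq:osc} and Lemma~\ref{lem:radii} with $\tau=c/2$,
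\begin{equation}\label{eq:first}
 \|f-f(0)\|_{p,\alpha}^p\le C\|G\|_{p,\alpha}^p .
\end{equation}

Next let $c'=(1+c)/2$. If $|x-y|<c'\delta(x)$, then $\delta(x)\asymp\delta(y)$. For fixed $y$, these points $x$ therefore fill a set of volume at most $C\delta(y)^n$. By \eqref{eq:energy} with $\sigma=c'/c$ and Tonelli's theorem,
\begin{equation}\label{eq:second}
 \|G\|_{p,\alpha}^p
 \le C\int_B|f(y)|^p\int_{\{x\in B:\,|x-y|<c'\delta(x)\}}\delta(x)^{\alpha-n}\,dx\,dy
 \le C\|f\|_{p,\alpha}^p .
\end{equation}
Neither estimate assumed that any integral is finite.

Since $0<V_\alpha(B)<\infty$, estimate \eqref{eq:first} gives $\|f\|_{p,\alpha}^p\le C(|f(0)|^p+\|G\|_{p,\alpha}^p)$. It also gives $|f(0)|^p\le C(\|f\|_{p,\alpha}^p+\|G\|_{p,\alpha}^p)$, which together with \eqref{eq:second} is the opposite inequality.
\end{proof}

\section{Test mappings}\label{sec:test}

We use the classical Zorich map~\cite{Zorich}: for each $n\ge3$, there are $K_Z=K_Z(n)$ and a $K_Z$-quasiregular mapping $Z:\R^n\to\R^n$ with $|Z(x)|=e^{x_n}$. Writing $x=(x',x_n)$, one has $Z(x)=e^{x_n}h(x')$, where $h$ is a bi-Lipschitz map of a cube onto a hemisphere, extended by reflections. See~\cite[Section~6.5.4]{IM} and, for arbitrary $n$,~\cite{BD}. Radial poles and the Zorich map are also the sources of the test mappings in~\cite{Das}. The difference is that we simply compose $Z$ with a shear.

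\begin{lemma}\label{lem:model}
Put $K_*(2)=1$ and $K_*(n)=2^nK_Z$ for $n\ge3$, and assume \eqref{eq:range}. Then there are $s>Q$ and a $K$-quasiregular mapping $F$ on $H=\{x_n>0\}$ such that
\[
 |F(x)|^p\le C(1+|x|)^{-s}\quad(x\in H),\qquad\inf_{H\cap B}|F|>0 .
\]
\end{lemma}

\begin{proof}
Note that $|x+e_n|\asymp1+|x|$ on $H$. If $n=2$, take $F(z)=(z+i)^{-m}$ with an integer $m>Q/p$.

If $\beta=K^{1/(n-1)}$ satisfies $p\beta>Q$, take $F(x)=P(x+e_n)/|x+e_n|^{1+\beta}$, where $P$ is a linear reflection. Its Jacobian is positive and its singular values are proportional to $\beta,1,\dots,1$. Hence $|DF|^n=\beta^{n-1}J_F=KJ_F$, and $s=p\beta$ works.

Finally, let $n\ge3$ and $K\ge2^nK_Z$. The map
\[
 \Phi(x)=(-x_1,x_2,\dots,x_{n-1},-x_n-|x'|)
\]
is a $2$-Lipschitz involution with $J_\Phi=1$ almost everywhere. Thus $F=Z\circ\Phi$ is $2^nK_Z$-quasiregular. On $H$, its modulus $e^{-x_n-|x'|}$ lies between $e^{-2|x|}$ and $e^{-|x|}$, so every $s$ works.
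\end{proof}

For $a=(1-t)\omega\in B$, choose a rotation $O$ with $O(-\omega)=e_n$. It maps $B-\omega$ into $H$, so we can define a $K$-quasiregular mapping on $B$ by
\[
 f_a(x)=F\bigl(O(x-\omega)/t\bigr).
\]

\begin{lemma}\label{lem:test}
There is $\varepsilon>0$ such that, uniformly in $a\in B$ and $0<r<1$,
\[
 |f_a|\le C,\qquad t^Q\le C\|f_a\|_{p,\alpha}^p,\qquad
 \int_{B\setminus\Delta_r(a)}|f_a|^p\,dV_\alpha\le C(1-r^2)^\varepsilon t^Q .
\]
\end{lemma}

\begin{proof}
The first estimate is clear. The second follows from \eqref{eq:cap}, since $|f_a|$ is bounded below on $B\cap B(\omega,t)$. For the third, fix $0<\varepsilon<\min\{\alpha+1,s-Q\}$. By \eqref{eq:bracket}, $|f_a(x)|^p\le Ct^s[a,x]^{-s}$. Outside $\Delta_r(a)$ we have
\[
 t\,\delta(x)\le(1-|a|^2)(1-|x|^2)\le(1-r^2)[a,x]^2 .
\]
We may therefore insert the factor $\bigl((1-r^2)[a,x]^2/(t\delta(x))\bigr)^\varepsilon\ge1$. This bounds the integral by
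\[
 C(1-r^2)^\varepsilon t^{s-\varepsilon}\int_B[a,x]^{2\varepsilon-s}\,dV_{\alpha-\varepsilon}(x).
\]
As $s-2\varepsilon>Q-\varepsilon$, Lemma~\ref{lem:cap} shows that the last integral is at most $Ct^{Q+\varepsilon-s}$.
\end{proof}

\section{Dominating sets}\label{sec:reverse}

From now on we use two theorems of Reshetnyak~\cite{Resh,Rickman}, as does~\cite{Das}. First, a locally uniformly bounded sequence of $K$-quasiregular mappings on a domain has a subsequence that converges locally uniformly to a $K$-quasiregular mapping. Second, the zeros of a nonconstant quasiregular mapping are isolated.

The compactness argument in the next lemma is adapted from~\cite[Lemma~5.1]{Das}. We replace the doubling hypothesis made there by an $\varepsilon$-term, in the manner of Ehrling's lemma. The resulting inequality holds for every mapping, so it can be integrated.

\begin{lemma}\label{lem:epsilon}
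Given $K\ge1$, $0<r<R<1$ and $p,\kappa,\varepsilon>0$, there is $M$ such that
\[
 |g(0)|^p\le\varepsilon\int_{B(0,R)}|g|^p\,du+M\int_S|g|^p\,du
\]
for all $K$-quasiregular $g$ on $B$ and all measurable $S\subset B(0,r)$ of volume at least $\kappa$.
\end{lemma}

\begin{proof}
Otherwise, after normalizing, there are such $g_j$ and $S_j$ with
\[
 |g_j(0)|=1,\qquad\int_{B(0,R)}|g_j|^p<1/\varepsilon,\qquad\int_{S_j}|g_j|^p<1/j .
\]
If $2U\subset B(0,R)$, Lemma~\ref{lem:local} gives
\[
 \sup_{\frac12U}|g_j|\le\inf_{\frac12U}|g_j|+\osc_{\frac12U}g_j
 \le C\left(\fint_{2U}|g_j|^p\right)^{1/p}.
\]
Hence a subsequence converges locally uniformly in $B(0,R)$ to a quasiregular $g$ with $|g(0)|=1$. The zeros of $g$ form a null set, so $B(0,r)\cap\{|g|\le2\tau\}$ has volume less than $\kappa/2$ for some $\tau>0$. For large $j$ in the subsequence, this forces $\int_{S_j}|g_j|^p\ge\tau^p\kappa/2$, a contradiction.
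\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domination}]
We may assume that $E$ is a Borel set. Suppose that \eqref{eq:density} holds, and fix $R\in(r,1)$. By \eqref{eq:transport}, the sets $S_a=\phi_a^{-1}(E)\cap B(0,r)$ have volume at least some $\kappa>0$. Given $f\in\A^p_{K,\alpha}$, apply Lemma~\ref{lem:epsilon} to $f\circ\phi_a$ and $S_a$, with $\varepsilon=1/(2C_0)$. We obtain
\[
 |f(a)|^p\le\int_{B(0,R)}h\circ\phi_a\,du,\qquad h=(\varepsilon+M\mathbf 1_E)|f|^p .
\]
Integration in $a$ and \eqref{eq:average} give
\[
 \|f\|_{p,\alpha}^p\le\tfrac12\|f\|_{p,\alpha}^p+C_0M\int_E|f|^p\,dV_\alpha .
\]
Since $\|f\|_{p,\alpha}<\infty$, the set $E$ is dominating.

Conversely, let $E$ be dominating and assume \eqref{eq:range}. By Lemma~\ref{lem:test},
\[
 t^Q\le C\int_E|f_a|^p\,dV_\alpha
 \le CV_\alpha(E\cap\Delta_r(a))+C(1-r^2)^\varepsilon t^Q,
\]
where $C$ and $\varepsilon$ do not depend on $a$ or $r$. Fix $r$ so close to $1$ that the last term is at most $t^Q/2$. As $V_\alpha(\Delta_r(a))\asymp t^Q$, we arrive at \eqref{eq:density}.
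\end{proof}

\section{The M\"obius class}\label{sec:conformal}

Let $n\ge3$. Liouville's theorem~\cite{Resh,Rickman} states that a $1$-quasiregular mapping of $B$ is a constant, a similarity, or of the form $b+\nu P(x-y)/|x-y|^2$. Here $b\in\R^n$, $\nu>0$, $|y|\ge1$, and $P$ is orthogonal with determinant $-1$. In the last case $|f(x)-f(z)|=\nu|x-z|/(|x-y||z-y|)$, and $|x-y|=|y|[a,x]$ for $a=y/|y|^2$. Taking $a=0$ in the first two cases, we always have
\begin{equation}\label{eq:mobius}
 |f(x)-f(z)|=\frac{\lambda|x-z|}{[a,x][a,z]}\qquad(x,z\in B)
\end{equation}
for some $\lambda\ge0$ and $a=(1-t)\omega\in\overline B$. Any $\lambda>0$, $a\in\overline B$ and $f(0)\in\R^n$ can be prescribed. Set
\[
 T_E(a)=1+\int_t^1\Theta_E(\omega,r)\,r^{Q-p-1}\,dr .
\]
For $p=Q$, the comparison of such an integral with the integral of a pole appears in~\cite[Section~6]{Das}. We extend it to every exponent and every mapping of the class.

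\begin{proposition}\label{prop:mobius}
If $V_\alpha(E)>0$, then every $1$-quasiregular mapping of $B$ satisfies
\[
 \int_E|f|^p\,dV_\alpha\asymp|f(0)|^p+\lambda^pT_E(a),
\]
with constants determined by $n,p,\alpha,E$.
\end{proposition}

\begin{proof}
Let $w(x)=\lambda/[a,x]$. By Lemma~\ref{lem:cap}, $\int_Ew^p\,dV_\alpha\asymp\lambda^pT_E(a)$; the range $r\ge1$ in \eqref{eq:layer} contributes an amount comparable to $V_\alpha(E)$. Since $[a,0]=1$ and $[a,z]\le2$, formula \eqref{eq:mobius} gives
\[
 |f(x)-f(0)|\le w(x),\qquad w(x)|x-z|\le2|f(x)|+2|f(z)| .
\]
The first inequality yields the upper bound. Raise the second to the power $p$ and integrate over $E\times E$. The function $x\mapsto\int_E|x-z|^p\,dV_\alpha(z)$ is continuous and positive on $\overline B$, hence bounded below. It follows that $\int_Ew^p\,dV_\alpha\le C\int_E|f|^p\,dV_\alpha$. Finally, $|f(0)|\le|f|+w$, and integration of the $p$th power over $E$ gives the same bound for $|f(0)|^p$.
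\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conformal}]
Part (3) is the case $K=1$ of Theorem~\ref{thm:domination}. A null set is not dominating and fails \eqref{eq:logdensity} for every $r_0$, so let $V_\alpha(E)>0$. Apply Proposition~\ref{prop:mobius} to $E$ and to $B$. Since we may prescribe $f(0)=0$ and $\lambda=1$, the set $E$ is dominating if and only if
\begin{equation}\label{eq:criterion}
 T_B(a)\le CT_E(a)\qquad\text{whenever }T_B(a)<\infty .
\end{equation}
If $p<Q$, then $T_B$ is bounded and $T_E\ge1$. This proves (1).

If $p=Q$, then \eqref{eq:criterion} reads
\[
 1+\log\frac1t\le C\left(1+\int_t^1\Theta_E(\omega,r)\,\frac{dr}r\right)
 \qquad(\omega\in\partial B,\ 0<t\le1).
\]
This is automatic for $t$ bounded away from zero. Fix any $r_0\in(0,1)$. For $t<r_0$, the left side differs from $\log(r_0/t)$, and the bracket from $\int_t^{r_0}\Theta_E(\omega,r)\,dr/r$, by at most $1+\log(1/r_0)$. Since $\log(r_0/t)\to\infty$ as $t\downarrow0$, the condition is equivalent to \eqref{eq:logdensity}. This proves (2).

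We turn to compactness. If $p<Q$, choose $q\in(p,Q)$. Proposition~\ref{prop:mobius} with $E=B$ gives $\|f\|_{q,\alpha}\asymp|f(0)|+\lambda\asymp\|f\|_{p,\alpha}$. Also $|f|\le|f(0)|+\lambda/\delta$, because $[a,x]\ge\delta(x)$. A sequence in the closed unit ball is thus bounded in $L^q(dV_\alpha)$, and a subsequence converges locally uniformly to a $1$-quasiregular mapping. By Vitali's convergence theorem, this subsequence converges in $L^p(dV_\alpha)$, and its limit lies in the closed unit ball.

If $p\ge Q$, take $a_j=(1-1/j)e_1$ and $f_j(0)=0$, and choose $\lambda_j$ so that $\|f_j\|_{p,\alpha}=1$. Then $\lambda_j^p\asymp1/T_B(a_j)\to0$, so $f_j\to0$ pointwise. Hence no subsequence converges in $L^p(dV_\alpha)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} T.~Adamowicz and I.~Caama\~no, \emph{Hardy spaces and quasiregular mappings: averaged derivatives and the BMO case}, arXiv:2605.13655.

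\bibitem{AG} T.~Adamowicz and M.~J. Gonz\'alez, \emph{Hardy spaces and quasiregular mappings}, arXiv:2309.12947.

\bibitem{Ahlfors} L.~V. Ahlfors, \emph{M\"obius transformations in several dimensions}, University of Minnesota, Minneapolis, 1981.

\bibitem{AK} K.~Astala and P.~Koskela, \emph{$H^p$-theory for quasiconformal mappings}, Pure Appl. Math. Q. \textbf{7} (2011), 19--50.

\bibitem{BD} W.~Bergweiler and J.~Ding, \emph{Non-escaping points of Zorich maps}, arXiv:1910.13096.

\bibitem{BI} B.~Bojarski and T.~Iwaniec, \emph{Analytical foundations of the theory of quasiconformal mappings in $\R^n$}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{8} (1983), 257--324.

\bibitem{BK} S.~M. Buckley and P.~Koskela, \emph{Sobolev--Poincar\'e inequalities for $p<1$}, Indiana Univ. Math. J. \textbf{43} (1994), 221--240.

\bibitem{Das} S.~Das, \emph{Averaged derivatives and reverse inequalities in quasiregular Bergman spaces}, arXiv:2610.14837.

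\bibitem{IM} T.~Iwaniec and G.~Martin, \emph{Geometric function theory and non-linear analysis}, Oxford University Press, 2001.

\bibitem{IN} T.~Iwaniec and C.~A. Nolder, \emph{Hardy--Littlewood inequality for quasiregular mappings in certain domains in $\R^n$}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{10} (1985), 267--282.

\bibitem{KLP} P.~Koskela, C.~Li and A.~Pandey, \emph{Characterizations for quasiconformal weighted Bergman spaces}, arXiv:2610.14267.

\bibitem{Lue} D.~H. Luecking, \emph{Inequalities on Bergman spaces}, Illinois J. Math. \textbf{25} (1981), 1--11.

\bibitem{Resh} Yu.~G. Reshetnyak, \emph{Space mappings with bounded distortion}, Transl. Math. Monogr. 73, American Mathematical Society, 1989.

\bibitem{Rickman} S.~Rickman, \emph{Quasiregular mappings}, Springer, Berlin, 1993.

\bibitem{Widman} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. \textbf{5} (1971), 299--308.

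\bibitem{Zorich} V.~A. Zorich, \emph{A theorem of M.~A. Lavrent'ev on quasiconformal space maps}, Mat. Sb. \textbf{74(116)} (1967), 417--433.

\end{thebibliography}
\end{document}
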